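\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\cT}{^{\circ\mathrm T}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Time-Uniform Convergence of the Ensemble Kalman Filter]{On the Time-Uniform Convergence\\ of the Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The ensemble Kalman filter with perturbed data is shown to converge to the Kalman filter in every $L^p$, at the rate $N^{-1/2}$ and uniformly in time, whenever the Kalman filter is bounded and exponentially stable. The model may be time-varying, unstable, and partially observed. Neither the constants nor the required ensemble size depend on the dimension. Determinant inequalities limit the growth of errors while the ensemble is degenerate or too large, and a renewal argument shows that such periods are short. For detectable time-invariant models, a necessary and sufficient condition for uniform convergence is found. When it fails, the error can be unbounded in time for every ensemble size $N\ge4$.
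\end{abstract}
\maketitle

\section{Introduction}

Sequential data assimilation corrects a simulation each time new observations arrive. For a linear model with normal errors, the exact correction is given by the Kalman filter (KF), which has to propagate a covariance matrix of the order of the state dimension. The ensemble Kalman filter (EnKF) \cite{BLE} runs $N$ copies of the model and uses their sample covariance instead. In practice, $N$ is far below the state dimension and the filter is cycled indefinitely. One would therefore like error bounds that depend neither on the dimension nor on the number of steps.

Mandel, Cobb, and Beezley \cite{MCB} proved that, at each fixed step, the members of the EnKF converge in all $L^p$ to an i.i.d.\ sample from the filtering distribution. Le Gland, Monbet, and Tran \cite{LMT} obtained the rate $N^{-1/2}$. Bounds free of the dimension are known for square root filters \cite{KM}, for a single update \cite{AS}, and for a filter with resampling \cite{ABS}, but they are not uniform in time. The long-time bounds in \cite{MT} use covariance inflation and do not give convergence to the KF.

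Convergence uniform in time was first studied in continuous time; see \cite{DT} and the survey \cite{BD}. The scalar discrete-time case is treated in \cite{DH1}. Two recent papers are closest to the present one. Del Moral, Nasri, and R\'emillard \cite{DNR} consider a time-invariant multivariate model with positive definite model noise and an ensemble larger than the state dimension. Their main estimates are uniform $N^{-1/2}$ bounds on the sample covariance and the gain, and they involve the inverse of the observation information matrix $H\T R^{-1}H$. Cheng, Sanz-Alonso, and Waniorek \cite{CSW} allow partial observations and small ensembles, and they bound the mean as well as the covariance, with high probability. They treat the deterministic square root filter for a time-invariant hyperbolic model without noise. There, the sample covariance solves the Riccati equation exactly, and sampling error enters only at the initial time.

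This paper returns to the filter of \cite{BLE,MCB}, in which new sampling error enters at every step. Theorem~\ref{thm:main} shows that the members, the mean, and the covariance converge in all $L^p$, uniformly in time, at the optimal rate $N^{-1/2}$. Apart from bounds on the observation matrices and the innovations, the only hypotheses are that the KF is exponentially stable and that its covariance has bounded trace. The model may vary in time, its noise may be singular or absent, and no inflation or resampling is used. The dimensions of the state and the data enter neither the error bound nor the required ensemble size.

For a time-invariant model, one might hope that detectability alone is enough, since it keeps the KF error bounded. This is false. Theorem~\ref{thm:class} determines exactly which detectable models, with a positive definite initial covariance, have uniform convergence. In the noise-free setting of \cite{MCB}, the answer is that the model matrix must not have both an eigenvalue on the unit circle and an eigenvalue outside of it. The cause of failure is the well-known negative bias of the ensemble covariance \cite{vL,FB}. We prove that it makes the ensemble collapse exponentially fast in the neutral directions, where the KF continues to learn from the data.

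The constants and the threshold on $N$, which depends on $p$, are not optimized. Theorem~\ref{thm:class} concerns all data whose innovations have bounded moments. The narrower question for data generated by the model itself is left open in one case, stated at the end of the paper.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\|\cdot\|$ for the operator norm, and $\|Y\|_p=(\E|Y|^p)^{1/p}$. Symmetric matrices are ordered as quadratic forms. Throughout, $n=N-1$, and $\Xi$ denotes a matrix with $n$ columns and independent $N(0,1/N)$ entries. For a constant vector $y$, a random vector $Y$, and $p\ge2$,
\begin{equation}\label{eq:smooth}
\|y+Y\|_p^2\le|y|^2+2y\T\E Y+(p-1)\|Y\|_p^2,
\end{equation}
because the second derivative of $t\mapsto\|y+tY\|_p^2$ is at most $2(p-1)\|Y\|_p^2$ by H\"older's inequality.

The first lemma describes one step of the sample covariance. The It\^o calculation in its proof is familiar from the theory of Wishart processes \cite{Bru}.

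\begin{lemma}\label{lem:wishart}
Let $Y\in\mathbb R^{r\times n}$, $\Gamma\ge0$, $\Psi\ge0$, and $a\ge1$. Put $Z=Y+\Gamma^{1/2}\Xi$, $P=ZZ\T$, $\Phi=YY\T+\Gamma$, and $\epsilon=2(a-1)/N$.
\begin{enumerate}
\item[(i)] $\|\det(\Psi+P)\|_a\le\det(\Psi+\Phi+\epsilon\Gamma)$, and the same holds with $\tr$ in place of $\det$.
\item[(ii)] $\E P=\Phi-\Gamma/N$ and $\|P-\Phi\|_a\le C(a)(\tr\Gamma\,\tr\Phi/N)^{1/2}$.
\item[(iii)] If $\Psi+\Phi=I$ and $N\ge N_0(a,r)$, then $\|(\Psi+P)^{-1}\|_a\le C(a,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By approximation, we may assume $\Psi>0$. Let $\gamma=\Gamma/N$, $\beta\ge0$, and, for $0\le t\le1$,
\[
Z_t=Y+\gamma^{1/2}W_t,\qquad M_t=\Psi+Z_tZ_t\T+(1-t)\beta\gamma,
\]
where $W_t$ is a standard matrix Brownian motion. Put
\[
\sigma_1=\tr(M^{-1}\gamma),\quad\sigma_2=\tr(M^{-1}\gamma M^{-1}ZZ\T),\quad\sigma_3=\tr(M^{-1}ZZ\T),
\]
all at time $t$. Then $0\le\sigma_2\le\min(\sigma_1,\sigma_1\sigma_3)$ and $\sigma_3\le r$. By It\^o's formula, $\log\det M$ has drift $(n-\beta)\sigma_1-\sigma_1\sigma_3-\sigma_2$ and quadratic variation $4\sigma_2\,dt$. So the drift of $(\det M)^\alpha$ is
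\[
\alpha(\det M)^\alpha\bigl[(n-\beta)\sigma_1-\sigma_1\sigma_3+(2\alpha-1)\sigma_2\bigr].
\]
For $\alpha=a$ and $\beta=n+2(a-1)$, this is nonpositive. For the same $\beta$, the drift of $(\tr M)^a$ is at most $a(\tr M)^{a-1}(n-\beta+2(a-1))\tr\gamma=0$. Both processes are thus supermartingales, which gives (i).

The drift is also nonpositive for $\alpha=-2a$ and $\beta=N/2$, provided $N/2\le n-r-4a-1$. Under the hypothesis of (iii), $M_0\ge I/2$, so $\|(\det M_1)^{-1}\|_{2a}\le2^r$. Now (iii) follows from (i) and $\|M^{-1}\|\le(\tr M)^{r-1}/\det M$.

For (ii), expand $ZZ\T$ and use
\[
\E|Y\Xi\T\Gamma^{1/2}|^2=\frac{|Y|^2\tr\Gamma}N,\qquad
\E\Bigl|\Gamma^{1/2}\Bigl(\Xi\Xi\T-\frac nNI\Bigr)\Gamma^{1/2}\Bigr|^2\le\frac{2(\tr\Gamma)^2}N.
\]
This gives the case $a\le2$. For $a>2$, apply to each entry the inequality $\|h\|_a\le(a-1)\|h\|_2$, valid for polynomials $h$ of degree two in normal variables \cite{Janson}.
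\end{proof}

\section{Formulation of the EnKF}

The state $x_k\in\mathbb R^m$ obeys $x_{k+1}=A_kx_k+b_k+\eta_k$, with independent $x_1\sim N(u_1,Q_1)$ and $\eta_k\sim N(0,\Sigma_k)$. The matrices $Q_1$ and $\Sigma_k$ may be singular, and \cite{MCB} is the case $\Sigma_k=0$. The data $d_k$ are modeled as $H_kx_k$ plus an independent $N(0,R_k)$ error, $R_k>0$. Multiplying $H_k$ and $d_k$ by $R_k^{-1/2}$ changes neither filter, so \emph{we take $R_k=I$}.

Suppressing the index $k$, put $S=H\T H$ and, for $P\ge0$,
\begin{gather*}
K(P)=PH\T(I+HPH\T)^{-1},\qquad\widehat P=(I-K(P)H)P=P(I+SP)^{-1},\\
B(P)=A(I-K(P)H),\qquad\Gamma(P)=AK(P)K(P)\T A\T+\Sigma,\\
\Phi(P)=A\widehat PA\T+\Sigma=B(P)PB(P)\T+\Gamma(P).
\end{gather*}
Note that $\|K(P)\|\le\|P\|^{1/2}$ and $P/(1+\|HPH\T\|)\le\widehat P\le P$. We use the standard identities
\begin{gather}
K(P)-K(Q)=(I-K(P)H)(P-Q)H\T(I+HQH\T)^{-1},\label{eq:K}\\
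\Phi(P)-\Phi(Q)=B(P)(P-Q)B(Q)\T,\label{eq:Phi}
\end{gather}
and, for any matrix $F$, with $F'=F-AK(P)$,
\begin{equation}\label{eq:opt}
(A-FH)P(A-FH)\T+FF\T+\Sigma=\Phi(P)+F'(I+HPH\T)F'^{\mathrm T}.
\end{equation}

The KF forecast mean and covariance satisfy
\[
u_{k+1}=A_k(u_k+K_k^\circ\nu_k)+b_k,\qquad Q_{k+1}=\Phi_k(Q_k),
\]
where $\nu_k=d_k-H_ku_k$ is the innovation. The symbols $K_k^\circ,B_k^\circ,\Gamma_k^\circ$ denote the values of $K,B,\Gamma$ at $Q_k$.

The EnKF starts from independent $X_{1,i}\sim N(u_1,Q_1)$, $i=1,\dots,N$. It uses independent $\eta_{k,i}\sim N(0,\Sigma_k)$ and perturbed data $D_{k,i}$ with independent $D_{k,i}-d_k\sim N(0,I)$. All these variables are independent of the true state and the data. The forecast members satisfy
\begin{equation}\label{eq:enkf}
X^a_{k,i}=X_{k,i}+K_k(D_{k,i}-H_kX_{k,i}),\qquad X_{k+1,i}=A_kX^a_{k,i}+b_k+\eta_{k,i},
\end{equation}
where $X^a_{k,i}$ are the analysis members. Here $K_k,B_k,\Gamma_k$ are the values of $K,B,\Gamma$ at the sample covariance
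\[
P_k=\frac1N\sum_i(X_{k,i}-\overline X_k)(X_{k,i}-\overline X_k)\T,\qquad\overline X_k=\frac1N\sum_iX_{k,i}.
\]
As in \cite{MCB}, the auxiliary ensemble $U_{k,i}$ is defined by \eqref{eq:enkf} with $K_k^\circ$ in place of $K_k$ and with $U_{1,i}=X_{1,i}$. Given the data, it is an i.i.d.\ sample from $N(u_k,Q_k)$. We write $B_{k,j}=B_{k-1}\cdots B_j$, and similarly $B^\circ_{k,j}$.

A uniform bound requires some restriction on the data. We call the data \emph{admissible} if there are constants $c_p$ such that
\[
\|F\nu_k\|_p\le c_p|F|\quad\text{for all $k$, all $p<\infty$, and all constant matrices $F$.}
\]
Fixed data with bounded innovations are admissible. So are data generated by the model, if $\|H_kQ_kH_k\T\|$ is bounded, because then $\nu_k\sim N(0,I+H_kQ_kH_k\T)$.

Let $\cF_k$ be generated by all the data, the initial ensemble, and the variables $D_{j,i},\eta_{j,i}$ with $j<k$. Conditioning on $\cF_k$ is denoted by $\E_k$, $\Prob_k$, and $\|\cdot\|_{p,k}$. Let $O$ be an $N\times n$ matrix with orthonormal columns perpendicular to $(1,\dots,1)\T$, and put $Z_k=N^{-1/2}[X_{k,1},\dots,X_{k,N}]O$. Then $P_k=Z_kZ_k\T$ does not depend on the data and, given $\cF_k$,
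\[
Z_{k+1}\ \text{ is distributed as }\ B_kZ_k+\Gamma_k^{1/2}\Xi.
\]
So Lemma~\ref{lem:wishart} applies, conditionally, to $FP_{k+1}F\T$ for any $\cF_k$-measurable $F$. The initial sampling is included as step $0$ by setting $P_0=Q_0=0$, $A_0=0$, $H_0=0$, $\Sigma_0=Q_1$, with $\cF_0$ generated by the data.

Finally, put
\[
e_k=X_{k,i}-U_{k,i},\qquad\Delta_k=P_k-Q_k,\qquad\xi_{k+1}=P_{k+1}-\Phi_k(P_k),
\]
and $\nu_{k,i}=D_{k,i}-H_kU_{k,i}$. Then $e_1=0$, $\Delta_0=0$, and
\begin{equation}\label{eq:err}
e_{k+1}=B_ke_k+A_k(K_k-K_k^\circ)\nu_{k,i},\qquad\Delta_{k+1}=B_k\Delta_kB_k\cT+\xi_{k+1}.
\end{equation}

\section{Convergence analysis}

We begin with upper bounds that hold for every model.

\begin{lemma}\label{lem:upper}
Let $a\ge1$, $N\ge4a$, $0\le j\le k$, and $W\ge0$. With $M=B^\circ_{k,j}P_jB_{k,j}\cT+2Q_k$,
\[
\|\tr WP_k\|_{a,j}\le\tr WM,\qquad\|\det(I+WP_k)\|_{a,j}\le\det(I+WM).
\]
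In particular, for $j=0$, these hold with $M=2Q_k$.
\end{lemma}

\begin{proof}
Take $F=A_lK_l^\circ$ in \eqref{eq:opt}. Since $\frac12\Gamma_l\le\Gamma_l^\circ+F'F'^{\mathrm T}$,
\[
\Phi_l(P_l)+\tfrac12\Gamma_l\le B_l^\circ P_lB_l\cT+2\Gamma_l^\circ.
\]
Apply Lemma~\ref{lem:wishart}(i) for $l=k-1,\dots,j$, collecting the deterministic terms in $\Psi$, and use $\sum_lB^\circ_{k,l+1}\Gamma_l^\circ B_{k,l+1}\cT\le Q_k$.
\end{proof}

For the rest of this section, assume that for some $c\ge1$ and $0<\rho<1$,
\begin{equation}\label{eq:hyp}
\|H_k\|\le c,\qquad\tr Q_k\le c,\qquad\|B^\circ_{k,j}\|\le c\rho^{k-j}\qquad(j\le k).
\end{equation}
Constants $C$ and thresholds on $N$ depend only on $c$, $\rho$, and the exponents and parameters in use. They never depend on the time or on a dimension. Note that $\tr\Gamma_k^\circ\le c$ and that $A_k=B_k^\circ(I+Q_kS_k)$ is bounded.

By \eqref{eq:err}, the task is to control the random products $B_{k,j}$. Their factors are unbounded, and so are the factors $\kappa_k=1+\|H_kP_kH_k\T\|$ by which an analysis step can shrink the ensemble. The next lemma pays for both by the decrease of a determinant.

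\begin{lemma}\label{lem:crude}
There is $C_1=C_1(c,\rho)\ge1$ such that for $a\ge1$, $N\ge C_1a$, $j\le k$, and every $\cF_j$-measurable matrix $V$,
\begin{align*}
\|\kappa_j\cdots\kappa_{k-1}\|_{a,j}&\le C_1^{k-j}\det(I+C_1P_j),\\
\|B_{k,j}V\|_{a,j}&\le C_1^{k-j}\det(I+C_1P_j)\,|V|.
\end{align*}
\end{lemma}

\begin{proof}
Fix $\lambda>1$ with $\lambda\rho^2<1$. By \eqref{eq:hyp}, the equation
\[
W_l=I+\tfrac12S_l+\lambda B_l\cT W_{l+1}B_l^\circ
\]
has a solution with $I\le W_l\le CI$. For a unit vector $v$, put $v_l=B_{l,j}v$ and
\[
h_l=\det\bigl(I+W_l(P_l+v_lv_l\T)\bigr)=\det(I+W_lP_l)\bigl(1+v_l\T(W_l^{-1}+P_l)^{-1}v_l\bigr).
\]
Then $h_l\ge1+|v_l|^2$. Write $\Phi=\Phi_l(P_l)$. Since $v_{l+1}$ is $\cF_l$-measurable, Lemma~\ref{lem:wishart}(i) gives, when $2a/N\le\lambda-1$,
\begin{equation}\label{eq:h}
\|h_{l+1}\|_{a,l}\le\det(I+\lambda W_{l+1}\Phi)\bigl(1+v_{l+1}\T(W_{l+1}^{-1}+\Phi)^{-1}v_{l+1}\bigr).
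\end{equation}
We have $B_lB_l\T\le2A_lA_l\T+2c^2\Gamma_l$, so $B_l(W_l^{-1}+P_l)B_l\T\le C(W_{l+1}^{-1}+\Phi)$. Hence the second factor in \eqref{eq:h} is at most $C(1+v_l\T(W_l^{-1}+P_l)^{-1}v_l)$.

For the first factor, split the analysis into two steps with observation matrix $H_l/\sqrt2$. The first step gives $P'=P_l(I+\frac12S_lP_l)^{-1}$. For the second, \eqref{eq:opt} with $F=\sqrt2A_lK_l^\circ$ gives $\Phi\le B_l^\circ P'B_l\cT+2\Gamma_l^\circ$. As $\kappa_l\le2\det(I+\frac12S_lP_l)$,
\begin{align*}
\kappa_l\det(I+\lambda W_{l+1}\Phi)&\le2e^{2\lambda\tr W_{l+1}\Gamma_l^\circ}\det(I+\lambda B_l\cT W_{l+1}B_l^\circ P')\det(I+\tfrac12S_lP_l)\\
&\le C\det\bigl(I+(W_l-I)P_l\bigr).
\end{align*}
Thus $\kappa_l\|h_{l+1}\|_{a,l}\le Ch_l$. Iterating,
\[
\|(1+|v_k|^2)\,\kappa_j\cdots\kappa_{k-1}\|_{a,j}\le C^{k-j+1}\det(I+CP_j).
\]
This proves both bounds for $V=v$; the case $k=j$ is trivial. For a matrix $V$, sum the bounds on $|B_{k,j}v|^2$ over its columns by Minkowski's inequality.
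\end{proof}

Without model noise, the Riccati equation cannot recover from a covariance that vanishes in an unstable direction. We need a measure of the distance from such degeneracy. Define $\cH_j:\mathbb R^m\to\ell^2$ by
\[
\cH_jy=\bigl((I+H_kQ_kH_k\T)^{-1/2}H_kB^\circ_{k,j}y\bigr)_{k\ge j},
\]
so that $\|\cH_j\|\le C$, and put
\[
\cC_j(P)=I+\cH_j(P-Q_j)\cH_j\T,\qquad\omega_j(P)=\|\cC_j(P)^{-1}\|\in[1,\infty].
\]
The operator $\cC_j(P)$ is the covariance of the future normalized innovations of the KF when its error at time $j$ has covariance $P$. The next lemma uses the classical link between Riccati equations and triangular factorization \cite{KSH}. Formula \eqref{eq:conj} is a time-varying form of the Floquet-type formula of \cite{DH2}.

\begin{lemma}\label{lem:flow}
Let $P\ge0$. Then $\cC_j(P)\ge0$, and $\cC_{j+1}(\Phi_j(P))$ is the Schur complement of its first diagonal block. Let $\widetilde P_j=P$, $\widetilde P_{k+1}=\Phi_k(\widetilde P_k)$, and let $\widetilde B_{k,j}$ be the product of the matrices $B$ along this sequence. Then $\omega_k(\widetilde P_k)\le\omega_j(P)$. If $\tr P\le8c$, then also
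\[
\omega_k(\widetilde P_k)\le1+C_2\rho^{k-j}\omega_j(P),\qquad\|\widetilde B_{k,j}\|\le C_2\rho^{k-j}\omega_j(P).
\]
\end{lemma}

\begin{proof}
Put $\Delta=P-Q_j$. The first diagonal block is congruent to $I+H_jPH_j\T>0$. Its Schur complement is
\[
I+\cH_{j+1}B_j^\circ\bigl[\Delta-\Delta H_j\T(I+H_jPH_j\T)^{-1}H_j\Delta\bigr]B_j\cT\cH_{j+1}\T,
\]
which equals $\cC_{j+1}(\Phi_j(P))$ by \eqref{eq:K} and \eqref{eq:Phi}. So all pivots in block elimination are positive definite, and $\cC=\cC_j(P)\ge0$.

Assume $\omega_j(P)<\infty$. The inverse of a Schur complement is the trailing block of the inverse, which gives $\omega_k(\widetilde P_k)\le\omega_j(P)$. Moreover, $\cC^{-1}=I-\cH_jT\cH_j\T$ with $T=\Delta-\Delta\cH_j\T\cC^{-1}\cH_j\Delta$, and so
\[
\cC_k(\widetilde P_k)^{-1}=I-\cH_kB^\circ_{k,j}TB_{k,j}\cT\cH_k\T.
\]
If $\tr P\le8c$, then $\|T\|\le C\omega_j(P)$, and the first estimate follows.

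Let $\mathcal O_j=\cH_j\T\cH_j$. Then $\mathcal O_j=J+B_j\cT\mathcal O_{j+1}B_j^\circ$, where $J=H_j\T(I+H_jQ_jH_j\T)^{-1}H_j$. By \eqref{eq:K}, $B(P)(I+\Delta J)=B_j^\circ$. Together with \eqref{eq:Phi}, this gives the case $k=j+1$ of
\begin{equation}\label{eq:conj}
\widetilde B_{k,j}(I+\Delta\mathcal O_j)=\bigl(I+(\widetilde P_k-Q_k)\mathcal O_k\bigr)B^\circ_{k,j},
\end{equation}
and the general case follows by induction. Here $\widetilde P_k\le B^\circ_{k,j}PB_{k,j}\cT+Q_k$ is bounded, and $(I+\Delta\mathcal O_j)^{-1}=I-\Delta\cH_j\T\cC^{-1}\cH_j$. The second estimate follows.
\end{proof}

From now on, write $\omega_k=\omega_k(P_k)$, $s_k=\tr P_k$, and $s_*=8c$. Let $\pi_k$ be the spectral projection of $\cC_k(0)=I-\cH_kQ_k\cH_k\T\ge0$ for the interval $[0,\frac12)$. Its rank is at most $2\tr\cH_kQ_k\cH_k\T\le C$. This is why a small ensemble suffices.

\begin{lemma}\label{lem:omega}
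Let $a\ge1$ and $N\ge N_0(a)$. Then all $\omega_k$ are a.s.\ finite and, on $\{s_j\le s_*\}$,
\[
\|\omega_k1_{\{s_k\le s_*\}}\|_{a,j}\le C(a)^{k-j}\omega_j,\qquad k>j.
\]
\end{lemma}

\begin{proof}
Fix $k$. For $j\le l\le k$, let $P_{k|l}$ be obtained from $P_l$ by the forecasts $P\mapsto APA\T+\Sigma$ alone. On the range of $\pi_k$, put
\[
M_l=\pi_k\cC_k(P_{k|l})\pi_k=\Psi_l+F_lP_lF_l\T,
\]
where $\Psi_l\ge0$ and $F_l$ are deterministic. Since $P_{k|j}$ dominates the solution $\widetilde P_k$ started from $P_j$, Lemma~\ref{lem:flow} gives $M_j\ge I/\omega_j$. Since $\widehat P_l\ge P_l/\kappa_l$,
\[
M_l':=\Psi_{l+1}+F_{l+1}\Phi_l(P_l)F_{l+1}\T\ge M_l/\kappa_l.
\]
Conjugating by $(M_l')^{-1/2}$ and using Lemma~\ref{lem:wishart}(iii), we get $M_{l+1}\ge M_l'/\chi_l$, where $\chi_l$ is $\cF_{l+1}$-measurable and $\|\chi_l\|_{2a,l}\le C(a)$. Therefore $\|M_k^{-1}\|\le\omega_j\prod_{l=j}^{k-1}\kappa_l\chi_l$.

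Let $\cC=\cC_k(P_k)$ and $y=y_1+y_2$ with $y_1=\pi_ky$. Then $y\T\cC y\ge y\T\cC_k(0)y\ge\frac12|y_2|^2$, and
\[
y_1\T M_ky_1\le2y\T\cC y+2\|\cC\||y_2|^2\le(2+4\|\cC\|)\,y\T\cC y.
\]
Hence $\omega_k\le2+C(1+s_k)\|M_k^{-1}\|$. Taking $j=0$, where $\omega_0=1$, shows that $\omega_k<\infty$. The moment bound follows from the Cauchy inequality, Lemma~\ref{lem:crude}, and $\det(I+C_1P_j)\le e^{C_1s_j}$.
\end{proof}

Fix $L$ such that $c^2\rho^{2L}\le\frac14$ and $C_2\rho^L\le\frac1{32}$. Multiples of $L$ will be called block times. A block time $j$ is \emph{good} if $s_j\le s_*$ and $\omega_j\le4$. Time $0$ is good. Put $\bar\omega_j=\max(\omega_j,4)$.

\begin{lemma}\label{lem:return}
There are numbers $\epsilon_N\to0$ and events $\mathcal S_j$ such that, on $\{s_j\le s_*\}$, we have $\Prob_j(\mathcal S_j^c)\le\epsilon_N$, and $\mathcal S_j$ implies
\begin{equation}\label{eq:success}
s_{j+L}\le s_*,\qquad\omega_{j+L}\le\bar\omega_j/2,\qquad\|B_{j+L,j}\|\le\tfrac14\ \text{ if }\omega_j\le4.
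\end{equation}
Further, let $\Lambda>1$ and $N\ge N_0(\Lambda)$. If $j$ is good and $\tau$ is the next good time, then $\E_j\Lambda^{(\tau-j)/L}\le C(\Lambda)$.
\end{lemma}

\begin{proof}
Let $s_j\le s_*$, and let $\sigma$ be the next block time with $s_\sigma\le s_*$. By Lemma~\ref{lem:upper}, $\|s_{l+L}\|_{N/4,l}\le\frac12\max(s_l,s_*)$ for all $l$. Iteration and Markov's inequality give
\begin{equation}\label{eq:sigma}
\Prob_j(\sigma>j+lL)\le2^{-lN/4}.
\end{equation}

For a small $\delta>0$, let $\mathcal S_j$ be the event that $\sigma=j+L$ and, for $j\le l<j+L$,
\begin{equation}\label{eq:event}
|\xi_{l+1}|\le\delta,\qquad\cC_{l+1}(P_{l+1})\ge(1-\delta)\,\cC_{l+1}(\Phi_l(P_l)).
\end{equation}
Write $\Phi=\Phi_l(P_l)$ and $F=\cC_{l+1}(\Phi)^{-1/2}\cH_{l+1}$. The second condition holds if $|F\xi_{l+1}F\T|\le\delta$. We have $\cC_{l+1}(\Phi)=\cH_{l+1}\Phi\cH_{l+1}\T+\cC_{l+1}(0)$. So the eigenvalues of $F\Phi F\T$ are at most $1$, and the min-max principle on the kernel of $\pi_{l+1}$ gives
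\[
\tr F\Phi F\T\le\operatorname{rank}\pi_{l+1}+2\tr\cH_{l+1}\Phi\cH_{l+1}\T\le C(1+s_l).
\]
By Lemmas~\ref{lem:wishart}(ii) and~\ref{lem:upper}, \eqref{eq:event} fails with conditional probability at most $C/(N\delta^2)$. This and \eqref{eq:sigma} define $\epsilon_N$.

Let $\widetilde P_l$ solve the Riccati equation from $P_j$. Schur complements are monotone and positively homogeneous, so on $\mathcal S_j$,
\[
\cC_{j+L}(P_{j+L})\ge(1-\delta)^L\cC_{j+L}(\widetilde P_{j+L}).
\]
Also, by \eqref{eq:K} and \eqref{eq:Phi}, $\|P_l-\widetilde P_l\|\le C\delta$ throughout the block and $\|B_{j+L,j}-\widetilde B_{j+L,j}\|\le C\delta$. Fix $\delta$ so that $(1-\delta)^L\ge\frac34$ and $C\delta\le\frac18$. Then Lemma~\ref{lem:flow} gives \eqref{eq:success}.

Now choose $a\ge1$ with $2^a\ge2\Lambda$. Split according to $\mathcal S_j$, and use the Cauchy inequality and Lemma~\ref{lem:omega} on its complement:
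\[
\E_j\bigl[\Lambda^{(\sigma-j)/L}\omega_\sigma^a\bigr]\le\bar\omega_j^a\Bigl(\frac12+\sum_{l\ge1}\Lambda^lC(2a)^{alL}\min\bigl(\epsilon_N,2^{-(l-1)N/4}\bigr)^{1/2}\Bigr).
\]
The sum tends to zero as $N\to\infty$, so the right side is at most $\bar\omega_j^a$ for large $N$. Start from a good time and apply this at the successive block times with $s\le s_*$. At those strictly between $j$ and $\tau$, we have $\bar\omega=\omega$. Since $\omega\ge1$, Fatou's lemma gives $\E_j\Lambda^{(\tau-j)/L}\le4^a$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $p\ge2$ and $N\ge N_0(p)$. Suppose that $y_0=0$ and $y_{k+1}=B_ky_k+v_k$, where the matrices $v_k$ are $\cF_{k+1}$-measurable and $\|v_k\|_{4p}\le\delta$. Then $\|y_k\|_p\le C\delta$ for all $k$.
\end{lemma}

\begin{proof}
Take $\Lambda=(2C_1)^{2pL}$ in Lemma~\ref{lem:return}. Let $J$ be the last good time strictly before $k$. Then $\Prob_j(J=j)\le C\Lambda^{-(k-j)/L}$ and
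\[
y_k=B_{k,J}y_J+\sum_{l<k}1_{\{J\le l\}}B_{k,l+1}v_l.
\]
By Lemma~\ref{lem:upper}, $\|\det(I+C_1P_l)\|_{4p}\le e^{2C_1c}$. So Lemma~\ref{lem:crude} and H\"older's inequality bound the $L^p$ norm of the sum by
\[
C\sum_{l<k}C_1^{k-l}\delta\,\Prob(J\le l)^{1/2p}\le C\delta\sum_{l<k}2^{-(k-l)}\le C\delta.
\]
In the same way, for a good time $j<k$,
\begin{equation}\label{eq:coef}
\E_j\bigl[|B_{k,j}y_j|^p;J=j\bigr]\le C2^{-p(k-j)}|y_j|^p.
\end{equation}

Suppose that $k$ is a block time. On $\mathcal S_j$, the time $j+L$ is good. So $\mathcal S_j\cap\{J=j\}$ is empty unless $k=j+L$, in which case it contributes at most $4^{-p}|y_j|^p$. The contribution of $\mathcal S_j^c$ satisfies \eqref{eq:coef}, and it is also at most $CC_1^{p(k-j)}\epsilon_N^{1/2}|y_j|^p$. By dominated convergence, the coefficients of $|y_j|^p$ sum over $j$ to at most $2^{-p}$ once $N$ is large. Hence
\[
\|y_k\|_p\le\tfrac12\max_j\|y_j\|_p+C\delta,
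\]
with the maximum over earlier block times. Induction bounds $y_k$ at block times, and \eqref{eq:coef} then bounds it at all times.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, let the data be admissible, and let $p\in[1,\infty)$. There are $N_0$, depending only on $c,\rho,p$, and $C$, depending in addition on the admissibility constants, such that for all $N\ge N_0$ and $i\le N$,
\begin{equation}\label{eq:main}
\sup_{k\ge1}\Bigl(\|X_{k,i}-U_{k,i}\|_p+\|\overline X_k-u_k\|_p+\|P_k-Q_k\|_p\Bigr)\le\frac C{\sqrt N}.
\end{equation}
The same bound holds for the analysis members, mean, and covariance.
\end{theorem}

\begin{proof}
We may take $p\ge2$. All estimates below hold for every exponent, once $N$ is large enough. By Lemmas~\ref{lem:wishart}(ii) and~\ref{lem:upper}, $\|\xi_j\|_{4p}\le CN^{-1/2}$. Lemma~\ref{lem:stable} with a single forcing term gives $\|B_{k,j}\xi_j\|_p\le CN^{-1/2}$. By \eqref{eq:err},
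\[
\Delta_k=\sum_{j=1}^kB_{k,j}\xi_jB_{k,j}\cT,
\]
so $\|\Delta_k\|_p\le CN^{-1/2}$ by \eqref{eq:hyp}. Then \eqref{eq:K} and H\"older's inequality give $\|K_k-K_k^\circ\|_p\le CN^{-1/2}$.

Next, write
\[
\nu_{k,i}=\nu_k+(D_{k,i}-d_k)-H_k(U_{k,i}-u_k).
\]
The first two terms are independent of $K_k$, and each satisfies $\|F\,\cdot\,\|_p\le C|F|$ for constant $F$. The third is normal with mean square at most $c^3$. Therefore $\|(K_k-K_k^\circ)\nu_{k,i}\|_{4p}\le CN^{-1/2}$, and Lemma~\ref{lem:stable} applied to \eqref{eq:err} bounds $e_k$. The bound on the mean follows by averaging, since $\overline U_k-u_k\sim N(0,Q_k/N)$.

Finally, $X^a_{k,i}-U^a_{k,i}=(I-K_kH_k)e_k+(K_k-K_k^\circ)\nu_{k,i}$. The analysis covariance is handled by Lemma~\ref{lem:wishart}(ii) and \eqref{eq:Phi} with $A=I$, $\Sigma=0$.
\end{proof}

The rate cannot be improved, because $\|\overline X_1-u_1\|_2^2=\tr Q_1/N$. The convergence at a fixed time proved in \cite{MCB} is a special case: any model satisfies \eqref{eq:hyp} if it is replaced by zero after a finite number of steps.

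\section{Time-invariant models}

Let $A,H,\Sigma$ be constant, $Q_1>0$, and $(A,H)$ detectable. Constants may now depend on the model, including its dimension. By \eqref{eq:opt} with $A-FH$ stable, $Q_k$ is bounded. Subtracting a deterministic trajectory, we may assume $b_k=0$ and $u_1=0$.

Let $\mathcal V$ be the largest $A\T$-invariant subspace of $\ker\Sigma$ on which all eigenvalues of $A\T$ have modulus one. It describes the neutral modes that the noise does not reach. If the rows of $\Pi$ form a basis of $\mathcal V$, then
\[
\Pi A=G\Pi,\qquad\Pi\Sigma=0,
\]
for a matrix $G$ whose powers $G^{\pm k}$ grow at most polynomially. We use the following classical result \cite{SGG}: under the present assumptions, \emph{if $\mathcal V=\{0\}$, then $Q_k$ converges to a limit $Q$ for which $B(Q)$ has spectral radius less than one}. In that case, \eqref{eq:hyp} holds.

Let $\Pi_o$ be the orthogonal projection whose kernel is the unobservable subspace $\bigcap_l\ker HA^l$. Since $H=H\Pi_o$ and $\Pi_oA=\Pi_oA\Pi_o$, the vectors $\Pi_oX_{k,i}$ form the EnKF of an observable model, which we call the observable part. The KF projects in the same way, with the same innovations. Because $A$ is stable on $\ker\Pi_o$, the observable part has the same $\mathcal V$ and the same eigenvalues outside the unit disk. Its noise vanishes exactly when $HA^l\Sigma=0$ for all $l\ge0$.

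Uniform convergence can hold without exponential stability. The next proof measures errors in the norm given by the inverse covariance, an idea that goes back to \cite{And} and was used for ensemble filters in \cite{MT,HPS}. We write $Y_k\lesssim\delta_k$ if, for every $p$, we have $\|Y_k\|_p\le C\delta_k$ for all $k$ and all $N\ge N_0(p)$.

\begin{lemma}\label{lem:neutral}
Suppose that $A$ has no eigenvalue of modulus greater than one and $HA^l\Sigma=0$ for all $l\ge0$. Then \eqref{eq:main} holds for all admissible data and $N\ge N_0(p)$.
\end{lemma}

\begin{proof}
Assume first that $(A,H)$ is observable, so that $\Sigma=0$. The ensemble is then $A^{k-1}$ times the EnKF of the model with identity dynamics and $H_k=HA^{k-1}$. In Steps 1--3, all symbols other than $A$ and $H$ refer to this model. Thus
\[
\Omega_k:=Q_k^{-1}=Q_1^{-1}+S_1+\dots+S_{k-1}.
\]

\emph{Step 1.} Let $t\ge1$, $|f|=1$, and $v=Q_t(A^{t-1})\T f$. We claim that
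\begin{equation}\label{eq:kernel}
|A^lv|\le C/t,\qquad0\le l<t.
\end{equation}
Split $y=y'+y''$ along the invariant subspaces of $A$ for the eigenvalues on and inside the unit circle. In a Jordan basis, each coordinate of $A^ly'$ has the modulus of a polynomial in $l$ of degree less than $m$. Such polynomials satisfy $\max_{l<t}|h(l)|^2\le Ct^{-1}\sum_{l<t}|h(l)|^2$, by rescaling to $[0,1]$ and the equivalence of norms. So, by observability,
\[
t\max_{l<t}|A^ly'|^2+|y''|^2\le C\sum_{l<t}|A^ly|^2\le Cy\T\Omega_ty.
\]
In particular, $v\T\Omega_tv=f\T A^{t-1}v\le C(v\T\Omega_tv/t)^{1/2}$. Hence $v\T\Omega_tv\le C/t$ and $|A^lv'|\le C/t$. Since $A^lv''$ decays exponentially,
\[
|v''|^2\le Cv''^{\mathrm T}\Omega_tv''=C\bigl(f\T A^{t-1}v''-v''^{\mathrm T}\Omega_tv'\bigr)\le C|v''|/t,
\]
which proves \eqref{eq:kernel}. It follows that
\begin{equation}\label{eq:slow}
\tr A^{k-1}Q_k(A^{k-1})\T\le\frac Ck,\qquad\tr S_kQ_k\le\frac Ck,\qquad\frac{\det\Omega_t}{\det\Omega_k}\le C\Bigl(\frac tk\Bigr)^C\quad(k\le t).
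\end{equation}

\emph{Step 2.} For large $N$, $P_k>0$ a.s.\ by Lemma~\ref{lem:wishart}(iii). Put $|y|_k=|P_k^{-1/2}y|$. Suppose that $y_{k+1}=B_ky_k-\xi_{k+1}g_k$ for $1\le j\le k<t$, where $y_j$ is $\cF_j$-measurable and the $g_k$ are deterministic. We claim that for $a\ge1$ and $N\ge N_0(a)$,
\begin{equation}\label{eq:growth}
\bigl\||y_t|_t^2\bigr\|_a\le C\Bigl(\frac tj\Bigr)^{1/2}\bigl\||y_j|_j^2\bigr\|_{2a}+\frac CN\sum_{k=j}^{t-1}\Bigl(\frac tk\Bigr)^{1/2}\frac{g_k\T Q_kg_k}k.
\end{equation}
Let $\iota_k=\tr\widehat P_k^{-1}\Gamma_k=\tr\widehat P_kS_k$. This is at most each of $m$, $\tr S_kP_k$, and $\log\det(I+S_kP_k)$. Write $P_{k+1}=\widehat P_k^{1/2}(I+\zeta)\widehat P_k^{1/2}$. By Lemma~\ref{lem:wishart}, $|\E_k\zeta|\le\iota_k/N$, $\|\zeta\|_{p,k}\le C(\iota_k/N)^{1/2}$, and $\|(I+\zeta)^{-1}\|_{p,k}\le C$.

Put $y=\widehat P_k^{-1/2}B_ky_k$ and $g=\widehat P_k^{1/2}g_k$. Then $|y|\le|y_k|_k$, because $B_kP_kB_k\T\le\widehat P_k$, and $|y_{k+1}|_{k+1}$ is the norm of
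\[
(I+\zeta)^{-1/2}(y-\zeta g)=y-\zeta(\tfrac12y+g)+r,
\]
where $|r|\le C|\zeta|^2(1+\|(I+\zeta)^{-1}\|)(|y|+|g|)$. So \eqref{eq:smooth} gives, with $\beta=C(a)/N$,
\[
\bigl\||y_{k+1}|_{k+1}^2\bigr\|_{2a,k}\le(1+\beta\iota_k)|y_k|_k^2+\beta\iota_k\,g_k\T P_kg_k.
\]
To absorb the factor $1+\beta\iota_k$, let $h_k=\det(I+(\Omega_t-\Omega_k)P_k)$. By Lemma~\ref{lem:wishart}(i) with exponent $1$,
\[
\E_kh_{k+1}\le\det\bigl(I+(\Omega_t-\Omega_{k+1})\widehat P_k\bigr)=\frac{h_k}{\det(I+S_kP_k)}\le e^{-\iota_k}h_k.
\]
If $2a\beta\le1$, the inequalities of H\"older and Jensen yield
\[
\bigl\||y_{k+1}|_{k+1}^2h_{k+1}^\beta\bigr\|_{a,k}\le\bigl(|y_k|_k^2+\beta\iota_k\,g_k\T P_kg_k\bigr)h_k^\beta.
\]
By Lemma~\ref{lem:upper} and \eqref{eq:slow}, $\iota_k\lesssim1/k$, $g_k\T P_kg_k\lesssim g_k\T Q_kg_k$, and $\E h_k\le C(t/k)^C$. The last bound gives $\|h_k^\beta\|_{3a}\le C(t/k)^{1/2}$ for large $N$. Take $L^a$ norms and sum over $k$. Since $h_t=1$, we obtain \eqref{eq:growth}.

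\emph{Step 3.} With $v$ from Step 1, let $y_k=(I-P_k\Omega_k)v$. Since $B_k=\widehat P_kP_k^{-1}$ and $\widehat P_k^{-1}=P_k^{-1}+S_k$, this sequence satisfies the recursion of Step 2 with $g_k=\Omega_{k+1}v$. By \eqref{eq:kernel} and \eqref{eq:slow}, $g_k\T Q_kg_k\le Cv\T\Omega_{k+1}v\le Ck/t^2$. By Lemma~\ref{lem:wishart}, $|y_1|_1^2\lesssim1/(Nt^2)$. As $y_t=-\Delta_t(A^{t-1})\T f$, \eqref{eq:growth} gives
\[
P_t^{-1/2}\Delta_t(A^{t-1})\T\lesssim(Nt)^{-1/2}.
\]
By \eqref{eq:K} and the bound on $(I+\zeta)^{-1}$, it follows that $|(K_k-K_k^\circ)\nu_{k,i}|_{k+1}\lesssim(Nk)^{-1/2}$. Apply \eqref{eq:growth} with all $g_k=0$ to each forcing term in \eqref{eq:err}:
\[
|e_t|_t\lesssim\sum_{k<t}(t/k)^{1/4}(Nk)^{-1/2}\le C(t/N)^{1/2}.
\]
Finally, $A^{t-1}P_t^{1/2}\lesssim t^{-1/2}$ by Lemma~\ref{lem:upper} and \eqref{eq:slow}. Hence $A^{t-1}e_t$ and $A^{t-1}\Delta_t(A^{t-1})\T$ are $\lesssim N^{-1/2}$. These are the errors in the original model.

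\emph{Step 4.} In general, Steps 1--3 apply to the observable part and bound $\Pi_oe_k$ and $\Pi_o\Delta_k\Pi_o$. The matrix $A_s=A(I-\Pi_o)$ is stable, and $B_k=A_s+B_k\Pi_o$. By \eqref{eq:slow}, $F_k=\Pi_oB_k^\circ\Pi_o$ tends to $\Pi_oA\Pi_o$, so products of the $F_k$ grow more slowly than any exponential. From \eqref{eq:err},
\[
\Delta_{k+1}\Pi_o=A_s(\Delta_k\Pi_o)F_k\T+B_k(\Pi_o\Delta_k\Pi_o)F_k\T+\xi_{k+1}\Pi_o.
\]
Since $B_k\lesssim1$ and $\xi_k\lesssim N^{-1/2}$, we get $\Delta_k\Pi_o\lesssim N^{-1/2}$. Then $K_k-K_k^\circ\lesssim N^{-1/2}$ by \eqref{eq:K}. Now \eqref{eq:err} shows that $e_{k+1}-A_se_k$ and $\Delta_{k+1}-A_s\Delta_kA_s\T$ are $\lesssim N^{-1/2}$, and \eqref{eq:main} follows.
\end{proof}

In the remaining cases, sample correlations with the other variables destroy the spread of the neutral ones.

\begin{lemma}\label{lem:collapse}
Let $(A,H)$ be observable and $N\ge4$. Suppose that $\Sigma\ne0$ or that $A$ has an eigenvalue of modulus greater than one. Then, almost surely, $G^{-k}\Pi Z_k$ and $G^{-k}\Pi K_k$ tend to zero exponentially fast.
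\end{lemma}

\begin{proof}
With $Y_k=HZ_k$, the recursion \eqref{eq:enkf} reads
\[
Z_{k+1}=AZ_kT_k+\Sigma^{1/2}\Xi_k',\qquad T_k=(I+Y_k\T Y_k)^{-1}(I+Y_k\T\Xi_k),
\]
where $\Xi_k,\Xi_k'$ are independent copies of $\Xi$, of suitable sizes. Note that $\|T_k\|\le1+\|\Xi_k\|$ and $\E_kT_kT_k\T\le(I+Y_k\T Y_k)^{-1}$.

\emph{Step 1.} We show that there is a compact set $\mathcal K$ of matrices $Z$ with $\Gamma(ZZ\T)\ne0$, which $Z_k$ a.s.\ visits with positive lower density. By \eqref{eq:opt} with $A-FH$ stable, there are a norm $|\cdot|_*$ and $\lambda<1$ such that $\E_k|Z_{k+1}|_*\le\lambda|Z_k|_*+C$. Also $\E|Z_k|^2\le C$. The strong law for martingales gives
\begin{equation}\label{eq:avg}
\limsup_k\frac1k\sum_{j\le k}|Z_j|\le C\quad\text{a.s.}
\end{equation}
If $\Sigma\ne0$, a large ball will do for $\mathcal K$.

Otherwise, let $\phi A=\mu\phi$ for a nonzero complex row vector $\phi$ and $|\mu|>1$. The vector $z_k=\phi Z_k$ satisfies $z_{k+1}=\mu z_kT_k$. Given $\cF_k$, it has mean of norm at least $|\mu||z_k|/\kappa_k$, and its noise is a sum of independent complex multiples of standard normal vectors in $\mathbb R^n$. Since $n\ge3$, the functions $y\mapsto(|y|^2+\mathrm{const})^{-1/2}$ are superharmonic in $\mathbb R^n$. Therefore $\E_k|z_{k+1}|^{-1}\le\kappa_k|\mu z_k|^{-1}$. So $|\mu|^k|z_k|^{-1}\prod_{j<k}\kappa_j^{-1}$ is a positive supermartingale, and it is a.s.\ bounded. As $|z_k|=O(k)$ a.s.,
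\[
\liminf_k\frac1k\sum_{j<k}\log\kappa_j\ge\log|\mu|>0.
\]
By \eqref{eq:avg}, the times with $|Z_j|>M$ or $|Y_j|<1/M$ contribute arbitrarily little to this average when $M$ is large. The other times thus have positive lower density. For $j>m$, the columns of $Z_j$ lie in the range of $A^m$, where $A$ is injective. For such $Z$, $HZ\ne0$ implies $AK(ZZ\T)\ne0$. This gives $\mathcal K$.

\emph{Step 2.} For a unit row vector $z\in\mathbb R^n$, let
\[
\psi(Z,z)=\E\bigl[|zT_k\cdots T_{k+m}|^2\mid Z_k=Z\bigr].
\]
This function is continuous and at most $1$. Suppose that it equals $1$. Then, successively for $l=k,\dots,k+m$, we have $Y_lz\T=0$ and $zT_l=z$ a.s. So $y_l=Z_lz\T$ satisfies $Hy_l=0$ and $\E_ly_{l+1}=B_ly_l=Ay_l$. Hence $HA^ly_{k+1}=0$ for $0\le l<m$, and $y_{k+1}=0$ by observability. But $y_{k+1}$ has covariance $\Gamma(ZZ\T)/N$. It follows that $\psi\le\lambda$ for $Z\in\mathcal K$, with some $\lambda<1$.

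Each row $z_k$ of $G^{-k}\Pi Z_k$ satisfies $z_{k+1}=z_kT_k$, so $|z_k|^2$ is a supermartingale. Let $\tau_1<\tau_2<\cdots$ be the successive visits to $\mathcal K$ that are at least $m+1$ steps apart. Then $\E|z_{\tau_l}|^2\le C\lambda^l$. By the maximal inequality and the Borel--Cantelli lemma, a.s.\ $\sup_{k\ge\tau_l}|z_k|^2\le\lambda^{l/2}$ for all large $l$. By Step 1, $\tau_l=O(l)$ a.s., so $z_k$ decays exponentially. Finally, $K_k=Z_kY_k\T(I+Y_kY_k\T)^{-1}$, and the factor after $Z_k$ has norm at most $\frac12$.
\end{proof}

\begin{theorem}\label{thm:class}
Let the model be time-invariant and detectable, with $Q_1>0$. Consider the conditions
\begin{enumerate}
\item[(a)] $\mathcal V=\{0\}$;
\item[(b)] $A$ has no eigenvalue of modulus greater than one, and $HA^l\Sigma=0$ for all $l\ge0$.
\end{enumerate}
If either holds, then \eqref{eq:main} holds for all admissible data, all $p<\infty$, and all $N\ge N_0(p)$. If neither holds, then there are admissible data such that, for every $N\ge4$,
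\[
\sup_k\|\overline X_k-u_k\|_1=\sup_k\|X_{k,i}-U_{k,i}\|_1=\infty.
\]
These data can be taken deterministic if $G$ is diagonalizable over $\mathbb C$. If it is not, the data generated by the model have this property.
\end{theorem}

\begin{proof}
Case (a) follows from Theorem~\ref{thm:main}, and case (b) is Lemma~\ref{lem:neutral}. Suppose that neither holds. Passing to the observable part, we may assume the hypotheses of Lemma~\ref{lem:collapse}. By symmetry, $\|\overline X_k-u_k\|_1\le\|X_{k,i}-U_{k,i}\|_1+C$, so it is enough to treat the mean.

Suppose that the data are admissible and $\sup_k\|\overline X_k-u_k\|_1<\infty$. Put $\theta_k=G^{-k}\Pi\overline X_k$. Then
\[
\theta_{k+1}-\theta_k=G^{-k}\Pi K_k(\overline D_k-H\overline X_k).
\]
The last factor is bounded in $L^1$, so it is a.s.\ $O(k^2)$. By Lemma~\ref{lem:collapse}, $\theta_k$ converges a.s., exponentially fast, to a limit $\theta_\infty$. Consequently,
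\begin{equation}\label{eq:tight}
\Pi u_k-G^k\theta_\infty\quad\text{is bounded in probability.}
\end{equation}
We will choose the data so as to reach a contradiction.

First we separate the neutral variables in the KF, as in \cite{Fr}. Let $q_k=\Pi Q_k\Pi\T>0$ and $V_k=Q_k\Pi\T q_k^{-1}$. In the model, $Q_k'=Q_k-V_kq_kV_k\T$ is the covariance of $x_k$ given $d_1,\dots,d_{k-1}$ and $\Pi x_k$. Knowing $\Pi x_k$ is the same as knowing $\Pi x_1$. So $Q_k'$ solves the Riccati equation of the model restricted to $\ker\Pi$, from an initial value that is positive definite there. The restricted model is observable, and it satisfies (a) by the maximality of $\mathcal V$. Hence products of the matrices $B(Q_k')$ decay exponentially on $\ker\Pi$.

The matrix $V_k$ is the coefficient of $\Pi x_k$ in the corresponding conditional mean, so $V_{k+1}G=B(Q_k')V_k$ and $\Pi V_k=I$. The columns of $V_k-V_1$ lie in $\ker\Pi$, and
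\[
V_{k+1}-V_1=B(Q_k')(V_k-V_1)G^{-1}+O(1).
\]
Thus $V_k$ is bounded. The formula for the gain and the Bayes update of $\Pi x_k$ now give
\begin{equation}\label{eq:q}
|\Pi K_k^\circ|\le C\tr q_k,\qquad G\T q_{k+1}^{-1}G=q_k^{-1}+J_k,
\end{equation}
where $J_k=V_k\T H\T(I+HQ_k'H\T)^{-1}HV_k$ is bounded.

Suppose that $G$ is diagonalizable. Choose the basis of $\mathcal V$ so that $G$ is orthogonal. Then
\[
|\Pi K_k^\circ|^2\le\tr q_k-\tr q_{k+1}\le C|\Pi K_k^\circ|^2\le C|\Pi K_k^\circ|\tr q_k.
\]
The first inequality gives $\Pi K_k^\circ\to0$. Hence $\Pi Q_kH\T\to0$ and $\Pi Q_{k+1}=G\Pi Q_kA\T+o(1)$. So $\Pi Q_k(HA^l)\T\to0$ for each $l$, and $q_k\to0$ by observability. The last inequality then forces $\sum_k|\Pi K_k^\circ|=\infty$. We can therefore choose deterministic $\nu_k$, $|\nu_k|\le1$, such that one coordinate of
\[
G^{-k}\Pi u_k=\sum_{j<k}G^{-j}\Pi K_j^\circ\nu_j
\]
tends to infinity. The data defined recursively by $d_k=Hu_k+\nu_k$ contradict \eqref{eq:tight}.

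Suppose that $G$ is not diagonalizable, and let the data be generated by the model. Then $\Pi x_k=G^k\theta$ with $\theta=G^{-1}\Pi x_1$, and $x_k-u_k$ is bounded in $L^2$. By \eqref{eq:tight}, $G^k(\theta-\theta_\infty)$ is bounded in probability. The vectors with bounded orbits under $G$ form a proper subspace, and all other orbits tend to infinity. So there is $f\ne0$ with $f\T\theta_\infty=f\T\theta$ a.s., and $f\T(\theta_k-\theta)$ a.s.\ decays exponentially.

On the other hand, $\theta_k$ is a function of $d_1,\dots,d_{k-1}$ and the ensemble noise. Given these, $f\T\theta$ is normal with variance $f\T G^{-k}q_k(G^{-k})\T f$, which is at least $k^{-C}$ for large $k$ by \eqref{eq:q}. Hence $\Prob(|f\T(\theta_k-\theta)|\le e^{-\sqrt k})\to0$, a contradiction.
\end{proof}

\begin{corollary}
For a detectable time-invariant model with $\Sigma=0$ and $Q_1>0$, the EnKF converges to the KF uniformly in time for all admissible data if and only if $A$ does not have both an eigenvalue of modulus one and an eigenvalue of modulus greater than one. When it converges, the rate is $N^{-1/2}$ in every $L^p$.
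\end{corollary}

For example, take $H=R=Q_1=I$, $\Sigma=0$, and
\[
A=\begin{pmatrix}2&0&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
The state is fully observed and the KF error is bounded. Yet, for data generated by the model, the expected error of the EnKF mean is unbounded for every $N\ge4$.

When (a) and (b) fail and $G$ is diagonalizable, the data constructed above are not generated by the model. Whether convergence is uniform in that case for data generated by the model is not decided here.

\end{document}
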